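\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CF}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rad}{\mathrm{rad}}

\title{On the Burnside Ring and the Composition Factors of a Finite Group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

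\begin{document}

\begin{abstract}
We show that the Burnside ring of a finite group, as an abstract ring,
determines the lattice of normal subgroups and the isomorphism types of all
chief factors. In particular, groups with isomorphic Burnside rings have the
same composition factors. This follows from a stronger result: the Burnside
ring determines the rational character table up to a positive factor in each
row, and hence the multiplication of the rational class sums. The factors
cannot be removed. The proof recovers the characters from the Euclidean
lattice of virtual permutation characters, as an orthonormal basis of a module
halfway between this lattice and its dual. As an application, every direct
product of finite simple groups and every symmetric group is determined by its
Burnside ring.
\end{abstract}

\maketitle

\section{Introduction}

Burnside \cite{Burnside} described the permutation representations of a finite
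group $G$ by a matrix $M(G)$ of fixed point numbers, now called the table of
marks. Its rows span a ring, the Burnside ring $B(G)$, just as the rows of the
character table span the character ring. The analogy suggests many questions,
and the answers are usually harder to find on the side of marks. The table of
marks of a direct product, studied by Masterson and Pfeiffer \cite{MP}, is one
instance. Another is the question of how much of $G$ can be recovered from the
ring alone. The character ring determines the character table \cite{Weidman},
and through it the normal subgroups and the chief factors \cite{KLST}.

The Burnside ring does not determine the group, since Th\'evenaz
\cite{Thevenaz} found non-isomorphic groups with the same table of marks. The
table of marks shows the normal subgroups, and Kimmerle \cite{Kimmerle} proved
that it determines the composition factors. Much less is known about the
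abstract ring $B(G)$. It detects solvability, by a theorem of Dress
\cite{Dress}, and it determines $|G|$ \cite{Nicolson}. Raggi-C\'ardenas and
Valero-Elizondo showed that it determines the orders and class lengths of the
solvable subgroups \cite{RV04}, and that it characterizes abelian, Hamiltonian
and minimal simple groups \cite{RV05}. Kimmerle, Luca and Raggi-C\'ardenas
\cite{KLR} treated several further families of simple groups. See \cite{HMRV}
for an account of these results.

There are two obstacles to going further. An isomorphism of Burnside rings
need not respect the table of marks, nor even the inclusions between subgroups
(Example~\ref{ex:d8}). And by Dress's theorem the non-solvable subgroups belong
to other direct factors of $B(G)$ than the solvable ones, so the ring has no
direct record of what a non-solvable subgroup contains.

The aim of this article is to recover the normal structure of an arbitrary
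finite group from its Burnside ring. We prove in Theorems~\ref{thm:normal}
and~\ref{thm:chief} that \emph{if $B(G)\cong B(H)$, then there is an
isomorphism $N\mapsto N^*$ between the lattices of normal subgroups of $G$ and
$H$ such that $|N^*|=|N|$ for all $N$, and $K^*/L^*\cong K/L$ for every chief
factor $K/L$ of $G$.} Thus $G$ and $H$ have the same composition factors.

We obtain this from a result on characters. Let $\chi$ be the sum of the
Galois conjugates of an irreducible character of $G$, and let $\hat\chi$ be the
unit vector in its direction. The values of the functions $\hat\chi$ form the
rational character table of $G$, with each row normalized. We prove in
Theorem~\ref{thm:table} that \emph{$B(G)$ determines this table, together with
the class sizes and the power maps.} To our knowledge this is new even when the
whole table of marks is given. The normalization is necessary
(Example~\ref{ex:567}), but it can be undone for real characters and for
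$p$-groups.

The proof has two steps. We first show that $B(G)$ determines the lattice
$\Lambda(G)$ of virtual permutation characters, with its inner product. If
$\Lambda(G)$ always had a basis of multiples of the $\chi$, we could find the
$\hat\chi$ by looking at its orthogonal summands. This is so for $p$-groups
\cite{Ritter,Segal}, but not in general; see \cite{HT,BD} and
Example~\ref{ex:sl2}. We therefore attach to every integral Euclidean lattice
$L$ a module $L^\natural$ over the ring $\A$ of real algebraic integers, the
\emph{midpoint} of $L$. It is a global version of the midpoint between a
lattice and its dual in the space of $p$-adic norms of Goldman and Iwahori
\cite{GI}. The second step is the identity
\[
  \Lambda(G)^\natural=\bigoplus_{\chi}\A\,\hat\chi\text,
\]
which holds for every finite group. The classification of finite simple groups
enters only at the very end, to identify a non-abelian chief factor from its
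order and its element orders.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
recalls the facts we need. In Section~\ref{sec:cyclic} we study the effect of
an isomorphism of Burnside rings on cyclic subgroups.
Section~\ref{sec:midpoint} introduces the midpoint of a lattice, and
Section~\ref{sec:perm} computes it for $\Lambda(G)$. In
Section~\ref{sec:table} we deduce the theorem on the rational character table.
Finally, in Section~\ref{sec:normal}, we apply it to normal subgroups and chief
factors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation.}
All groups are finite. We write $C_n$ for a cyclic group of order $n$. If $C$
is cyclic then $C^d$ is its subgroup of $d$-th powers, which has index $d$ when
$d$ divides $|C|$. The product of the distinct prime divisors of $n$ is
$\rad(n)$, and $\varphi$ is Euler's function. The ring of real algebraic
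integers is $\A$. Recall that $\A\cap\Q=\Z$.

\subsection{The Burnside Ring.}
The ring $B(G)$ has a $\Z$-basis of transitive $G$-sets $[G/U]$, one for each
conjugacy class of subgroups $U\le G$. The \emph{mark} $\phi_U\colon B(G)\to\Z$
counts the fixed points of $U$. The number $\phi_X([G/U])$ is nonzero if and
only if $X$ is conjugate to a subgroup of $U$, and
$\phi_U([G/U])=|N_G(U):U|$. The marks identify $\Q B(G)$ with a product of
copies of $\Q$. The primitive idempotent on which $\phi_U$ is $1$ is
\begin{equation}\label{eq:idem}
  e_U=\frac{1}{|N_G(U)|}\sum_{X\le U}|X|\,\mu(X,U)\,[G/X]\text,
\end{equation}
where $\mu$ is the M\"obius function of the subgroup lattice
\cite{Gluck,Yoshida}.

A ring isomorphism $\psi\colon B(G)\to B(H)$ maps primitive idempotents of
$\Q B(G)$ to those of $\Q B(H)$. Hence it induces a bijection $U\mapsto U^\psi$
between the conjugacy classes of subgroups of $G$ and of $H$, with
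\begin{equation}\label{eq:marks}
  \psi(e_U)=e_{U^\psi}\quad\text{and}\quad
  \phi_{U^\psi}(\psi(x))=\phi_U(x)\text{ for all }x\in B(G)\text.
\end{equation}
We call $\psi$ \emph{normalized} if $\psi([G/1])=[H/1]$.

\begin{thm}[\cite{RV04}]\label{thm:RV}
If $B(G)$ and $B(H)$ are isomorphic rings, then there is a normalized
isomorphism between them.
\end{thm}

\subsection{Rational Classes and Galois Sums.}
Elements $g,h\in G$ lie in the same \emph{rational class} if $\langle g\rangle$
and $\langle h\rangle$ are conjugate. If $R$ is the rational class of $g$, we
write $R^{(m)}$ for that of $g^m$. Let $\CF(G)$ be the space of real-valued
functions on $G$ that are constant on rational classes, with the inner product
\[
  \langle f,f'\rangle=\frac1{|G|}\sum_{g\in G}f(g)f'(g)\text.
\]

The \emph{Galois sum} of a complex irreducible character $\chi_0$ is the sum
$\chi$ of its distinct Galois conjugates. We write $\X(G)$ for the set of all
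Galois sums and, given $\chi\in\X(G)$, we write $\chi_0$ for one of its
irreducible constituents. We set
\[
  n_\chi=\langle\chi,\chi\rangle=[\Q(\chi_0):\Q]\text,\qquad
  \hat\chi=\chi/\sqrt{n_\chi}\text.
\]
The functions $\hat\chi$, $\chi\in\X(G)$, form an orthonormal basis of
$\CF(G)$. The square matrix $(\chi(R))_{\chi,R}$ is the \emph{rational
character table} of $G$, and we call $(\hat\chi(R))_{\chi,R}$ the
\emph{normalized} rational character table.

\begin{lem}\label{la:res}
Let $E\le G$ and $\chi\in\X(G)$. Then $\Res^G_E\hat\chi$ is an $\A$-linear
combination of the functions $\hat\xi$, $\xi\in\X(E)$.
\end{lem}

\begin{proof}
Let $k=\langle\Res^G_E\chi,\xi\rangle$. As $\xi$ is a rational-valued
character, all Galois conjugates of $\Res^G_E\chi_0$ have the same integral
inner product with $\xi$. So $n_\chi$ divides $k$, and similarly $n_\xi$
divides $k$. The coefficient of $\hat\xi$ in $\Res^G_E\hat\chi$ is
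$k/\sqrt{n_\chi n_\xi}$, and its square is an integer.
\end{proof}

\subsection{Permutation Characters.}\label{sec:permchar}
The character of $x\in B(G)$ is the function
$g\mapsto\phi_{\langle g\rangle}(x)$. These functions form the lattice
$\Lambda(G)\subseteq\CF(G)$ of \emph{virtual permutation characters}. Inner
products in $\Lambda(G)$ are integers. By Artin's induction theorem,
$\Lambda(G)$ contains a positive multiple of every $\chi\in\X(G)$, and so it
spans $\CF(G)$.

For $E\le G$, the maps $\Ind_E^G$ and $\Res^G_E$ are adjoint to each other. For
$N\unlhd G$, the adjoint of inflation $\Inf_N\colon\CF(G/N)\to\CF(G)$ is
deflation $\Def_N$, which averages a function over the cosets of $N$ and sends
the character of a $G$-set to that of its set of $N$-orbits. All four maps
take virtual permutation characters to virtual permutation characters.

A group is \emph{quasi-elementary} if it has a cyclic normal subgroup of prime
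power index. Such a group is supersolvable. We will use Solomon's induction
theorem.

\begin{thm}[{\cite[Theorem~8.10]{Isaacs}}]\label{thm:solomon}
There are integers $a_E$ such that $1_G=\sum_E a_E\,\Ind_E^G1_E$, where $E$
runs over the quasi-elementary subgroups of $G$.
\end{thm}

\section{Cyclic Subgroups}\label{sec:cyclic}

Throughout this section, $\psi\colon B(G)\to B(H)$ is a normalized isomorphism.
We show that $\psi$ respects the part of the table of marks that belongs to
cyclic subgroups, and hence induces an isometry from $\Lambda(G)$ onto
$\Lambda(H)$. The statements about orders and class lengths overlap with
\cite{RV04,RV05}. We give a direct proof of all that we need.

\begin{prop}\label{pro:cyclic}
We have $|G|=|H|$. If $C\le G$ is cyclic, then $C^\psi$ is cyclic of the same
order and $\psi([G/C])=[H/C^\psi]$.
\end{prop}

\begin{proof}
We use induction on $n=|C|$. As $[G/1]=|G|\,e_1$ and $\psi$ is normalized, we
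have $1^\psi=1$ and $|G|=|H|$. This settles the case $n=1$.

Let $n>1$, and set $D=C^\psi$ and $w=|N_G(C):C|$. By \eqref{eq:idem},
\begin{equation}\label{eq:eC}
  w\,e_C=\sum_{d\mid n}\frac{\mu(d)}{d}\,[G/C^d]\text,
\end{equation}
where $\mu$ is now the number-theoretic M\"obius function. Applying $\psi$ and
the induction hypothesis gives
\begin{equation}\label{eq:one}
  w\,e_D=\psi([G/C])+\sum_{1<d\mid n}\frac{\mu(d)}{d}\,[H/(C^d)^\psi]\text.
\end{equation}

Let $\epsilon\colon\Q B(H)\to\Q$ be the linear map that counts orbits, so that
$\epsilon(x)=\frac1{|H|}\sum_{h\in H}\phi_{\langle h\rangle}(x)$. It takes
integer values on $B(H)$, and it vanishes on $e_U$ if $U$ is not cyclic. By
\eqref{eq:one},
\[
  w\,\epsilon(e_D)\equiv\sum_{d\mid n}\frac{\mu(d)}{d}=\frac{\varphi(n)}{n}
  \not\equiv0\pmod{\Z}\text.
\]
Hence $D$ is cyclic. Let $n'=|D|$, $w'=|N_H(D):D|$ and $t=w/w'$. Then
\begin{equation}\label{eq:two}
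  w\,e_D=t\sum_{d\mid n'}\frac{\mu(d)}{d}\,[H/D^d]\text.
\end{equation}

We compare coefficients in the basis of transitive $H$-sets. In
\eqref{eq:one}, the coefficient of $[H/(C^d)^\psi]$ has denominator exactly $d$
when $d>1$ is a squarefree divisor of $n$, and all other coefficients are
integers. In particular the coefficient $t$ of $[H/D]$ is an integer. By
\eqref{eq:eC}, the least positive integer $m$ with $m\,e_C\in B(G)$ is
$w\,\rad(n)$. The same holds for $D$, so $w\,\rad(n)=w'\,\rad(n')$, that is,
$\rad(n')=t\,\rad(n)$.

Choose a prime $p$ dividing $n$. Then $p$ divides $n'$ but not $t$, so the
coefficient of $[H/D^p]$ in \eqref{eq:two} has denominator $p$. Thus $D^p$ is
conjugate to $(C^p)^\psi$, which has order $n/p$. It follows that $n'=n$ and
$t=1$. Comparing denominators again, $D^d$ is conjugate to $(C^d)^\psi$ for
every squarefree divisor $d>1$ of $n$. Subtracting \eqref{eq:two} from
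\eqref{eq:one} now leaves $\psi([G/C])=[H/D]$.
\end{proof}

The proposition also applies to $\psi^{-1}$. Therefore $\psi$ induces a
bijection $R\mapsto R^*$ from the rational classes of $G$ to those of $H$: if
$R$ contains the generators of $C$, then $R^*$ contains the generators of
$C^\psi$. For $f\in\CF(G)$ define $\Psi f\in\CF(H)$ by $(\Psi f)(R^*)=f(R)$.

\begin{cor}\label{cor:isometry}
\begin{enumerate}
\item The classes $R$ and $R^*$ have the same size, their elements have the
same order, and $(R^{(m)})^*=(R^*)^{(m)}$ for all $m$.
\item The map $\Psi\colon\CF(G)\to\CF(H)$ is an isometry, and
$\Psi\Lambda(G)=\Lambda(H)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By \eqref{eq:marks} and Proposition~\ref{pro:cyclic}, we have
$\phi_X([G/C])=\phi_{X^\psi}([H/C^\psi])$ for all $X\le G$ and all cyclic
$C\le G$. Taking $X=C$ shows that $|N_G(C)|=|N_H(C^\psi)|$, and the rational
class of $C$ has $\varphi(|C|)\,|G:N_G(C)|$ elements. Taking $X=C^m$ shows that
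$(C^m)^\psi$ is conjugate to a subgroup of $C^\psi$. By its order, this
subgroup is $(C^\psi)^m$.

(ii) The map $\Psi$ is an isometry by (i). By \eqref{eq:marks}, it sends the
character of $x\in B(G)$ to the character of $\psi(x)$.
\end{proof}

\begin{ex}\label{ex:d8}
Proposition~\ref{pro:cyclic} does not extend to other subgroups; see \cite{KR}
for automorphisms of Burnside rings in general. Let $G$ be dihedral of order
$8$, with center $Z$. Let $X_1,X_2$ be non-conjugate non-central subgroups of
order $2$, and let $V_i=X_iZ$. Interchanging the marks $\phi_{X_1}$ and
$\phi_{X_2}$ defines a normalized automorphism $\psi$ of $B(G)$. It
interchanges $[G/X_1]$ and $[G/X_2]$, it satisfies
\[
  \psi([G/V_i])=[G/V_i]-[G/X_i]+[G/X_{3-i}]\text,\qquad i=1,2\text,
\]
and it fixes the other transitive $G$-sets. Here $X_1\le V_1$, but
$X_1^\psi=X_2$ is not contained in $V_1^\psi=V_1$.
\end{ex}

\section{The Midpoint of a Lattice}\label{sec:midpoint}

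In this section a \emph{lattice} is the $\Z$-span $L$ of a basis of a Euclidean
space $V$, with $\langle L,L\rangle\subseteq\Z$. We define the midpoint of $L$
and establish its basic properties.

\begin{defn}
The \emph{midpoint} $L^\natural$ of $L$ is the $\A$-submodule of $V$ generated
by all vectors $f/\sqrt m$, where $f\in L$ and $m$ is a positive integer with
$\langle f,L\rangle\subseteq m\Z$.
\end{defn}

The condition says that $f/m$ lies in the dual lattice of $L$. So a generator
of $L^\natural$ is the geometric mean of a vector of $L$ and a parallel vector
of the dual lattice. Clearly $L\subseteq L^\natural$.

\begin{lem}\label{la:mid}
Let $L\subseteq V$ and $L'\subseteq V'$ be lattices.
\begin{enumerate}
\item $\langle L^\natural,L^\natural\rangle\subseteq\A$.
\item Let $T\colon V\to V'$ be linear, with adjoint $T^t$. If $TL\subseteq L'$
and $T^tL'\subseteq L$, then $TL^\natural\subseteq L'^\natural$.
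\item Let $v\in V$ be a unit vector. If the orthogonal projection onto $\R v$
maps $L$ into itself, then $v\in L^\natural$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For generators $f/\sqrt m$ and $f'/\sqrt{m'}$ we have
\[
  \Bigl\langle\frac f{\sqrt m},\frac{f'}{\sqrt{m'}}\Bigr\rangle^2
  =\frac{\langle f,f'\rangle}{m}\cdot\frac{\langle f,f'\rangle}{m'}\in\Z\text.
\]

(ii) If $f/\sqrt m$ is a generator of $L^\natural$, then $Tf\in L'$ and
$\langle Tf,L'\rangle=\langle f,T^tL'\rangle\subseteq m\Z$.

(iii) The image of $L$ under the projection is a nonzero subgroup of
$L\cap\R v$, so it equals $\Z f$ for some $f\in L$. With
$m=\langle f,f\rangle$ we have
$\langle f,L\rangle=\langle f,\Z f\rangle=m\Z$, and $v=\pm f/\sqrt m$.
\end{proof}

A unit vector in $L^\natural$ will be called an \emph{axis} of $L$ if it is a
real multiple of a vector of $L$.

\begin{lem}\label{la:axes}
If $u$ and $v$ are axes of $L$, then $u=\pm v$ or $\langle u,v\rangle=0$.
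\end{lem}

\begin{proof}
Write $u=f/\|f\|$ and $v=f'/\|f'\|$ with $f,f'\in L$. Then
$\langle u,v\rangle^2$ is rational. It lies in $\A$ by
Lemma~\ref{la:mid}(i), and it is at most $1$. Hence it is $0$ or $1$.
\end{proof}

\section{Permutation Characters}\label{sec:perm}

We now compute the midpoint of $\Lambda(G)$. Supersolvable groups are treated
in Section~\ref{sec:supersolvable}, and the general case is reduced to them in
Section~\ref{sec:general}. By Section~\ref{sec:permchar},
Lemma~\ref{la:mid}(ii) applies to both induction and inflation.

\subsection{Supersolvable Groups.}\label{sec:supersolvable}
The reduction in the next proof goes back to Roquette \cite{Roquette}. Similar
arguments are used for permutation characters in \cite{HT,BD}.

\begin{prop}\label{pro:super}
If $E$ is supersolvable, then $\hat\chi\in\Lambda(E)^\natural$ for all
$\chi\in\X(E)$.
\end{prop}

\begin{proof}
We use induction on $|E|$. If $\chi_0$ has a nontrivial kernel $N$, then
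$\hat\chi$ is inflated from $E/N$ and the claim follows from
Lemma~\ref{la:mid}(ii). So assume that $\chi_0$ is faithful.

Let $A$ be a maximal abelian normal subgroup of $E$. Then $C_E(A)=A$, for
otherwise $C_E(A)/A$ would contain a normal subgroup of $E/A$ of prime order,
whose preimage is abelian. Let $\lambda$ be a linear constituent of
$\Res^E_A\chi_0$, and set $K=\ker\lambda$ and $T=N_E(K)$. The linear characters
of $A$ with kernel $K$ are exactly the Galois conjugates of $\lambda$. So the
sum $e$ of their idempotents lies in $\Q A$.

Suppose first that $T<E$. Let $W$ be a module affording $\chi_0$. Then $eW$ is
a $T$-module. Since the constituents of $\Res^E_AW$ are the $E$-conjugates of
$\lambda$, the module $W$ is the direct sum of the subspaces $geW$, for
$gT\in E/T$. Hence the character $\xi_0$ of $eW$ satisfies
$\Ind_T^E\xi_0=\chi_0$, and in particular it is irreducible. This equation
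gives $\Q(\chi_0)\subseteq\Q(\xi_0)$. The reverse inclusion holds because
$\xi_0(t)=\chi_0(te)$ for $t\in T$. So the Galois sum $\xi$ of $\xi_0$ has
$\Ind_T^E\xi=\chi$ and $n_\xi=n_\chi$. Thus $\hat\chi=\Ind_T^E\hat\xi$, and this
lies in $\Lambda(E)^\natural$ by induction and Lemma~\ref{la:mid}(ii).

Suppose now that $T=E$. Then $K\le\ker\chi_0=1$. So $A$ is cyclic, and all its
subgroups are normal in $E$. Let $\eta$ be any irreducible character of $E$
with $A\cap\ker\eta=1$, and let $\lambda'$ be a linear constituent of
$\Res^E_A\eta$. Then $\lambda'$ is faithful, because its kernel is normal in
$E$. Its inertia group is $C_E(A)=A$, and so $\eta=\Ind_A^E\lambda'$. As
$\lambda'$ is a Galois conjugate of $\lambda$, we see that the irreducible
characters $\eta$ with $A\cap\ker\eta=1$ are precisely the Galois conjugates of
$\chi_0$.

For $N\unlhd E$, the operator $\Inf_N\Def_N$ fixes the irreducible characters
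with $N$ in their kernel and annihilates the others. Therefore the orthogonal
projection of $\CF(E)$ onto $\R\chi$ is
\[
  \prod_N\,(1-\Inf_N\Def_N)\text,
\]
where $N$ runs over the subgroups of prime order in $A$. This operator maps
$\Lambda(E)$ into itself, and Lemma~\ref{la:mid}(iii) completes the proof.
\end{proof}

\subsection{Arbitrary Groups.}\label{sec:general}

\begin{thm}\label{thm:midpoint}
For every finite group $G$,
\[
  \Lambda(G)^\natural=\bigoplus_{\chi\in\X(G)}\A\,\hat\chi\text,
\]
and the axes of $\Lambda(G)$ are the vectors $\pm\hat\chi$, $\chi\in\X(G)$.
\end{thm}

\begin{proof}
Let $\chi\in\X(G)$. Multiplying the identity of Theorem~\ref{thm:solomon} by
$\hat\chi$ gives
\[
  \hat\chi=\sum_E a_E\,\Ind_E^G\Res^G_E\hat\chi\text,
\]
where every $E$ is supersolvable. By Lemma~\ref{la:res} and
Proposition~\ref{pro:super}, $\Res^G_E\hat\chi$ lies in $\Lambda(E)^\natural$.
Hence $\hat\chi\in\Lambda(G)^\natural$ by Lemma~\ref{la:mid}(ii). Conversely,
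the coordinates of a vector of $\Lambda(G)^\natural$ in the orthonormal basis
$(\hat\chi)$ lie in $\A$, by Lemma~\ref{la:mid}(i).

Each $\hat\chi$ is a multiple of a vector of $\Lambda(G)$, so it is an axis. An
arbitrary axis cannot be orthogonal to all the $\hat\chi$, so it is one of the
$\pm\hat\chi$ by Lemma~\ref{la:axes}.
\end{proof}

\begin{ex}\label{ex:sl2}
Let $G=C_3\times\SL_2(3)$, let $z$ generate the first factor, and let $i$ be
the unique involution of $G$. A Sylow $3$-subgroup $P\cong C_3^2$ has three
subgroups $U_1,U_2,U_3$ of order $3$ besides $U_0=\langle z\rangle$. The
irreducible characters that are nontrivial on $i$ are the nine products
$\theta\lambda$, where $\theta$ is the rational-valued character of degree $2$
of $\SL_2(3)$ and $\lambda$ is a linear character of $G$. Their Galois sums are
$\theta$ and $\xi_j=\theta\,(\lambda_j+\bar\lambda_j)$, $0\le j\le3$, where
$\lambda_j$ has kernel $U_j$ on $P$. Only subgroups $U$ of odd order contribute
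to this part of $\Lambda(G)$, and their contributions are as follows.
\[
\begin{array}{c|ccccc}
U&\theta&\xi_0&\xi_1&\xi_2&\xi_3\\\hline
1&2&2&2&2&2\\
U_0&2&2&\cdot&\cdot&\cdot\\
U_1&\cdot&1&\cdot&1&1\\
U_2&\cdot&1&1&\cdot&1\\
U_3&\cdot&1&1&1&\cdot\\
P&\cdot&1&\cdot&\cdot&\cdot
\end{array}
\]
So $\Lambda(G)$ has the orthogonal summand
$\{\sum_{j=1}^3a_j\xi_j: a_j\in\Z,\ \sum a_j\text{ even}\}$. This is a rescaled
root lattice of type $A_3$, and it has no orthogonal basis. The inner products
of $\xi_1+\xi_2$ with $\Lambda(G)$ are divisible by $2$, and those of
$2(\xi_1+\xi_2+\xi_3)$ are divisible by $8$. Hence the midpoint contains
\[
  \frac{2(\xi_1+\xi_2+\xi_3)}{\sqrt8}-\frac{\xi_1+\xi_2}{\sqrt2}
  =\frac{\xi_3}{\sqrt2}=\hat\xi_3\text,
\]
as Theorem~\ref{thm:midpoint} predicts.
\end{ex}

\section{The Rational Character Table}\label{sec:table}

We can now combine the results of Sections~\ref{sec:cyclic}
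and~\ref{sec:perm}. For a subset $S\subseteq G$, let $\underline S\in\Q G$ be
the sum of its elements. Let $Z_0(G)$ be the $\Q$-span of the rational class
sums $\underline R$.

\begin{thm}\label{thm:table}
Suppose that $B(G)$ and $B(H)$ are isomorphic rings. Then there are a bijection
$R\mapsto R^*$ between the rational classes of $G$ and $H$, and a bijection
$\chi\mapsto\chi^*$ from $\X(G)$ to $\X(H)$, with the following properties.
\begin{enumerate}
\item The map $R\mapsto R^*$ preserves class sizes, element orders and power
maps.
\item $\widehat{\chi^*}(R^*)=\hat\chi(R)$ for all $\chi$ and $R$. Thus $G$ and
$H$ have the same normalized rational character table.
\item The map $\underline R\mapsto\underline{R^*}$ extends to an isomorphism of
algebras $Z_0(G)\to Z_0(H)$.
\item The simple components of $\Q G$ and $\Q H$ that belong to $\chi$ and
$\chi^*$ have the same dimension.
\end{enumerate}
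\end{thm}

\begin{proof}
By Theorem~\ref{thm:RV} we may choose a normalized isomorphism. Then
Corollary~\ref{cor:isometry} gives (i), and an isometry $\Psi$ with
$\Psi\Lambda(G)=\Lambda(H)$. The axes of a lattice depend only on its inner
product, so $\Psi$ maps the axes of $\Lambda(G)$ bijectively onto those of
$\Lambda(H)$. By Theorem~\ref{thm:midpoint}, there is a bijection
$\chi\mapsto\chi^*$ with $\Psi\hat\chi=\pm\widehat{\chi^*}$. Evaluation at the
identity shows that the sign is $+$. This proves (ii).

The primitive central idempotent of $\Q G$ that belongs to $\chi$ is
\[
  \varepsilon_\chi=\frac{\chi_0(1)}{|G|}\sum_{g\in G}\chi(g^{-1})\,g
  =\frac{\hat\chi(1)}{|G|}\sum_R\hat\chi(R)\,\underline R\text.
\]
These orthogonal idempotents lie in $Z_0(G)$, and there are as many of them as
there are rational classes. So they form a basis of $Z_0(G)$, which is
therefore an algebra. By (ii), the linear map in (iii) sends
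$\varepsilon_\chi$ to $\varepsilon_{\chi^*}$, and so it is an isomorphism of
algebras. Finally (iv) holds because
$\dim_\Q\Q G\varepsilon_\chi=n_\chi\,\chi_0(1)^2=\hat\chi(1)^2$.
\end{proof}

By (ii), the rows of $\chi$ and $\chi^*$ in the two rational character tables
differ by the factor $\sqrt{n_{\chi^*}/n_\chi}$. In two important cases this
factor is $1$.

\begin{cor}\label{cor:exact}
In the situation of Theorem~\ref{thm:table}, the characters $\chi_0$ and
$\chi^*_0$ have the same Frobenius--Schur indicator. If $\chi_0$ is
real-valued, or if $G$ is a $p$-group, then $n_{\chi^*}=n_\chi$ and
$\chi^*(R^*)=\chi(R)$ for all $R$. In these cases $\chi_0$ and $\chi^*_0$ have
the same degree.
\end{cor}

\begin{proof}
Let $\nu(f)=\frac1{|G|}\sum_gf(g^2)$. Galois conjugate characters have the same
indicator, so $\nu(\hat\chi)=\nu(\chi_0)\sqrt{n_\chi}$, where
$\nu(\chi_0)\in\{0,\pm1\}$. By Theorem~\ref{thm:table}(i) and (ii),
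$\nu(\hat\chi)=\nu(\widehat{\chi^*})$. So the indicators agree, and
$n_\chi=n_{\chi^*}$ if $\chi_0$ is real-valued.

Now let $G$, and hence $H$, be a $p$-group, and let $\chi_0$ be non-real. Then
$\chi_0$ has Schur index $1$ over $\Q$ \cite{Roquette}. Moreover, the character
of every rational representation of a $p$-group is a virtual permutation
character \cite{Ritter,Segal}. Hence $\Lambda(G)\cap\R\chi=\Z\chi$. The same
holds for $\chi^*$, and so $\Psi\chi=\chi^*$. The statement on degrees follows
from $\chi_0(1)=\chi(1)/n_\chi$.
\end{proof}

In general the factors cannot be removed, even if the whole table of marks is
given. It is known that the table of marks need not recognize abelian subgroups
\cite{RV09}. The next example uses the same phenomenon.

\begin{ex}\label{ex:567}
Let $\Omega$ be the extraspecial group of order $27$ and exponent $3$, with
center $Z$, and let $Q$ be the central product of $\Omega$ and $C_9$. The
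subgroups of $Q$ that contain $Z$ are normal, and they correspond to the
subspaces of $Q/Z\cong\mathbb F_3^3$. The remaining nontrivial subgroups have
order $3$. They form four classes of length $3$, one for each line in the plane
$\Omega/Z$. Consequently every linear automorphism of $Q/Z$ that stabilizes
$\Omega/Z$ induces an automorphism of the table of marks of $Q$. These
automorphisms are transitive on the maximal subgroups other than $\Omega$.
Among those are an abelian subgroup $P_1$, which contains $C_9$, and a
non-abelian subgroup $P_2$, which does not.

Let $G_j=C_7\rtimes Q$, where $Q$ acts with kernel $P_j$. The classes of
subgroups of $G_j$ are represented by $U$ and $C_7U$, where $U$ runs over the
classes of subgroups of $Q$. For $U,W\le Q$, let $m=\phi_U([Q/W])$. Both $U$
and $C_7U$ have mark $m$ on $G_j/C_7W$. On $G_j/W$, the mark of $C_7U$ is $0$,
and that of $U$ is $7m$ if $U\le P_j$, and $m$ otherwise. Hence $G_1$ and $G_2$
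have the same table of marks. But $G_1$ has an abelian normal subgroup of index
$3$, so its character degrees are $1$ and $3$. In contrast, $G_2$ has
irreducible characters of degree $9$, induced from $C_7\times P_2$. As the
rational character table determines the numbers $n_\chi$ and $\chi_0(1)$, the
two groups have different rational character tables.
\end{ex}

\section{Normal Subgroups and Chief Factors}\label{sec:normal}

As an application, we determine the normal structure of a group from its
Burnside ring. Throughout, $G$ and $H$ are groups with isomorphic Burnside
rings, and we fix bijections as in Theorem~\ref{thm:table}. If $S$ is a union
of rational classes $R$ of $G$, we write $S^*$ for the union of the
corresponding classes $R^*$.

\subsection{The Lattice of Normal Subgroups.}

\begin{thm}\label{thm:normal}
The map $N\mapsto N^*$ is an isomorphism from the lattice of normal subgroups
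of $G$ onto that of $H$, and $|N^*|=|N|$. For normal subgroups $L\le K$ of $G$,
the groups $K/L$ and $K^*/L^*$ have the same number of elements of each order.
\end{thm}

\begin{proof}
Every normal subgroup is a union of rational classes. A nonempty union $S$ of
rational classes is a normal subgroup if and only if
$\underline S^2=|S|\,\underline S$. By Theorem~\ref{thm:table}(i) and (iii),
this holds for $S$ if and only if it holds for $S^*$. The bijection
$S\mapsto S^*$ preserves sizes, and it preserves inclusions in both directions.
This proves the first statement.

The number of solutions of $x^m=1$ in $K/L$ is
$|L|^{-1}\,\#\{g\in K: g^m\in L\}$. By Theorem~\ref{thm:table}(i), it equals
the corresponding number for $K^*/L^*$. These numbers, for all $m$, determine
the number of elements of each order.
\end{proof}

Note that $N^*$ may differ from $N^\psi$. In Example~\ref{ex:d8} we have
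$V_1^*=V_2$, while $V_1^\psi=V_1$.

\subsection{Chief Factors.}
We need two consequences of the classification of finite simple groups. The
first is due to Cameron and Teague, the second to Vasil'ev, Grechkoseeva and
Mazurov.

\begin{thm}\label{thm:cfsg}
Let $S$ and $T$ be non-abelian finite simple groups.
\begin{enumerate}
\item If $|S|^j=|T|^k$ for positive integers $j$ and $k$, then $j=k$
\textup{\cite[Theorem~6.1]{KLST}}.
\item If $S$ and $T$ have the same order and the same set of element orders,
then $S\cong T$ \textup{\cite{VGM}}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:chief}
If $K/L$ is a chief factor of $G$, then $K^*/L^*$ is a chief factor of $H$ and
$K^*/L^*\cong K/L$. In particular, finite groups with isomorphic Burnside rings
have the same composition factors, with the same multiplicities.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:normal}, $K^*/L^*$ is a chief factor of the same order as
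$K/L$. If this order is a prime power, then both groups are elementary abelian,
and hence isomorphic. Otherwise $K/L\cong S^j$ and $K^*/L^*\cong T^k$ with $S$
and $T$ non-abelian simple. By Theorem~\ref{thm:cfsg}(i), $j=k$ and $|S|=|T|$.
The number of solutions of $x^m=1$ in $S^j$ is the $j$-th power of that in $S$,
and likewise for $T$. So Theorem~\ref{thm:normal} shows that $S$ and $T$ have
the same number of elements of each order. By Theorem~\ref{thm:cfsg}(ii),
$S\cong T$. For the last statement, apply this to the factors of a chief series
of $G$.
\end{proof}

It follows that $N\mapsto N^*$ matches the Fitting subgroups, the solvable
radicals and the socles of $G$ and $H$. It also follows that one of the groups
is supersolvable, $p$-solvable or perfect only if the other is.

\subsection{Groups Determined by their Burnside Rings.}

\begin{cor}\label{cor:recognition}
Let $G$ and $H$ be finite groups with $B(G)\cong B(H)$.
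\begin{enumerate}
\item If $G=G_1\times\dots\times G_s$, then
$H=G_1^*\times\dots\times G_s^*$.
\item If $G$ is a direct product of simple groups, then $H\cong G$.
\item If all characters of $G$ are rational-valued, then $G$ and $H$ have the
same character table, including power maps.
\item If $G$ is a symmetric group, then $H\cong G$.
\end{enumerate}
\end{cor}

\begin{proof}
A direct decomposition is described by meets and joins of normal subgroups, so
(i) follows from Theorem~\ref{thm:normal}. In (ii), each simple factor $G_i$ is
a chief factor of $G$, and so $G_i^*\cong G_i$ by Theorem~\ref{thm:chief}. In
(iii), Corollary~\ref{cor:exact} gives $n_{\chi^*}=n_\chi=1$ for all $\chi$.
Hence the characters of $H$ are rational-valued too, and for both groups the
rational character table is the ordinary one. Finally, (iv) follows from (iii),
since a group with the character table of a symmetric group is isomorphic to
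that group \cite{Nagao}.
\end{proof}

The proofs above use only the marks of cyclic subgroups, and they leave the
other subgroups largely untouched. We do not know whether $B(G)\cong B(H)$
implies $B(G/N)\cong B(H/N^*)$ for all normal subgroups $N$, nor whether the
Burnside ring determines the orders of all non-solvable subgroups.

\begin{thebibliography}{99}

\bibitem{BD} A.~Bartel and T.~Dokchitser, \emph{Rational representations and
permutation representations of finite groups}, Math. Ann. \textbf{364} (2016),
539--558.

\bibitem{Burnside} W.~Burnside, \emph{Theory of groups of finite order}, 2nd
ed., Cambridge University Press, 1911.

\bibitem{Dress} A.~Dress, \emph{A characterisation of solvable groups}, Math.
Z. \textbf{110} (1969), 213--217.

\bibitem{Gluck} D.~Gluck, \emph{Idempotent formula for the Burnside algebra
with applications to the $p$-subgroup simplicial complex}, Illinois J. Math.
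\textbf{25} (1981), 63--67.

\bibitem{GI} O.~Goldman and N.~Iwahori, \emph{The space of $p$-adic norms},
Acta Math. \textbf{109} (1963), 137--177.

\bibitem{HT} I.~Hambleton and L.~R. Taylor, \emph{Rational permutation modules
for finite groups}, Math. Z. \textbf{231} (1999), 707--726.

\bibitem{HMRV} L.~M. Huerta-Aparicio, A.~Molina-Rueda, A.~G. Raggi-C\'ardenas
and L.~Valero-Elizondo, \emph{On some invariants preserved by isomorphisms of
tables of marks}, Rev. Colombiana Mat. \textbf{43} (2009), 165--174.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups},
Academic Press, New York, 1976.

\bibitem{Kimmerle} W.~Kimmerle, \emph{Beitr\"age zur ganzzahligen
Darstellungstheorie endlicher Gruppen}, Bayreuth. Math. Schr. \textbf{36}
(1991).

\bibitem{KLR} W.~Kimmerle, F.~Luca and A.~G. Raggi-C\'ardenas,
\emph{Irreducible components and isomorphisms of the Burnside ring}, J. Group
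Theory \textbf{11} (2008), 831--844.

\bibitem{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling and D.~N. Teague,
\emph{Composition factors from the group ring and Artin's theorem on orders of
simple groups}, Proc. London Math. Soc. (3) \textbf{60} (1990), 89--122.

\bibitem{KR} W.~Kimmerle and K.~W. Roggenkamp, \emph{Automorphisms of Burnside
rings}, Groups '93 Galway/St.~Andrews, Vol.~2, London Math. Soc. Lecture Note
Ser. 212, Cambridge University Press, 1995, 333--351.

\bibitem{MP} B.~Masterson and G.~Pfeiffer, \emph{On the table of marks of a
direct product of finite groups}, arXiv:1704.03433.

\bibitem{Nagao} H.~Nagao, \emph{On the groups with the same table of characters
as symmetric groups}, J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{8}
(1957), 1--8.

\bibitem{Nicolson} D.~M. Nicolson, \emph{The orbit of the regular $G$-set under
the full automorphism group of the Burnside ring of a finite group $G$}, J.
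Algebra \textbf{51} (1978), 288--299.

\bibitem{RV04} A.~G. Raggi-C\'ardenas and L.~Valero-Elizondo, \emph{Normalizing
isomorphisms between Burnside rings}, J. Algebra \textbf{277} (2004), 643--657.

\bibitem{RV05} A.~G. Raggi-C\'ardenas and L.~Valero-Elizondo, \emph{Groups with
isomorphic Burnside rings}, Arch. Math. \textbf{84} (2005), 193--197.

\bibitem{RV09} A.~G. Raggi-C\'ardenas and L.~Valero-Elizondo, \emph{Two
non-isomorphic groups of order $96$ with isomorphic tables of marks and
non-corresponding centers and abelian subgroups}, Comm. Algebra \textbf{37}
(2009), 209--212.

\bibitem{Ritter} J.~Ritter, \emph{Ein Induktionssatz f\"ur rationale Charaktere
von nilpotenten Gruppen}, J. Reine Angew. Math. \textbf{254} (1972), 133--151.

\bibitem{Roquette} P.~Roquette, \emph{Realisierung von Darstellungen endlicher
nilpotenter Gruppen}, Arch. Math. \textbf{9} (1958), 241--250.

\bibitem{Segal} G.~Segal, \emph{Permutation representations of finite
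$p$-groups}, Quart. J. Math. Oxford (2) \textbf{23} (1972), 375--381.

\bibitem{Thevenaz} J.~Th\'evenaz, \emph{Isomorphic Burnside rings}, Comm.
Algebra \textbf{16} (1988), 1945--1947.

\bibitem{VGM} A.~V. Vasil'ev, M.~A. Grechkoseeva and V.~D. Mazurov,
\emph{Characterization of the finite simple groups by spectrum and order},
Algebra Logic \textbf{48} (2009), 385--409.

\bibitem{Weidman} D.~R. Weidman, \emph{The character ring of a finite group},
Illinois J. Math. \textbf{9} (1965), 462--467.

\bibitem{Yoshida} T.~Yoshida, \emph{Idempotents of Burnside rings and Dress
induction theorem}, J. Algebra \textbf{80} (1983), 90--105.

\end{thebibliography}

\end{document}
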